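\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=2.8cm,right=2.8cm,top=2cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\def\CC{\mathbb C}\def\ZZ{\mathbb Z}\def\NN{\mathbb N}\def\RR{\mathbb R}\def\TT{\mathbb T}
\def\cS{\mathcal S}\def\cL{\mathcal L}\def\cO{\mathcal O}\def\cG{\mathcal G}\def\cB{\mathcal B}
\def\g{\mathfrak g}\def\m{\mathfrak m}\def\p{\mathfrak p}
\def\mX{\mathsf X}\def\mY{\mathsf Y}
\def\la{\langle}\def\ra{\rangle}

\title{Algebraization of admissible deformations of $\TT$-log-symplectic log-canonical Poisson structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
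\maketitle

\begin{abstract}
Let $\pi_0$ be a $\TT$-log-symplectic log-canonical Poisson structure on $\CC^n$. Lu and Matviichuk showed that a $\TT$-invariant first-order deformation of $\pi_0$ with linearly independent weights extends to a formal deformation, and to a polynomial one if the weights have Property (W0). We prove, without Property (W0), that the formal deformation is gauge equivalent to an algebraic family of Poisson structures on an equivariant \'etale neighborhood of $\CC^n$. In particular, it can be chosen convergent. We show by an example on $\CC^5$ that a polynomial extension need not exist, and by an example on $\CC^4$ that Property (W0) is not necessary for one to exist.
\end{abstract}

\section{Introduction and main results}

\subsection{Introduction}
Let a complex torus $\TT$ act diagonally on $\mX=\CC^n$, and let $\pi_0$ be a $\TT$-log-symplectic log-canonical Poisson structure on $\mX$. J.-H. Lu and M. Matviichuk \cite{LM} attach to $\pi_0$ a finite set $\cS(\pi_0)\subset\ZZ^n$, which indexes its $\TT$-invariant first-order deformations in the directions that are not log-canonical. For a linearly independent $\cS\subset\cS(\pi_0)$ they prove two existence theorems. The first \cite[Theorem A]{LM} gives a formal deformation along $\cS$. The second \cite[Theorem B]{LM} gives a polynomial deformation, provided that $\cS$ has Property (W0): no non-empty sum of elements of $\cS$ has all its entries non-negative.

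Property (W0) makes the formal series terminate for weight reasons. It holds for the symmetric Poisson CGL extensions studied in \cite{LM}, for the aperiodic Belavin--Drinfeld brackets on matrices \cite{LV}, and for independent weights in the quadratic setting of \cite{MPS2}. It can fail already for two weights on $\CC^4$. In that case \cite{LM} provides only a formal series, as does the log symplectic theory of \cite{MPS1}.

In this paper we remove Property (W0). We show that the formal deformation can always be chosen algebraic, on an \'etale neighborhood of $\mX\times\{0\}$ in $\mX\times\CC^\cS$. We also show that the stronger statement, with $\mX\times\CC^\cS$ itself in place of the neighborhood, is false.

Artin approximation \cite{A} does not apply directly to the Jacobi identity, which is a differential equation. We replace that identity by equations without derivatives. In \S\ref{s:charts} we construct a distinguished trivialization of the formal deformation over the open torus. In \S\ref{s:seeds} we use it to find regular log-canonical functions that satisfy exchange relations of cluster type. Conversely, any solution of these relations with the correct first-order terms defines a deformation, and the relations can be approximated. The two examples are given in \S\ref{s:poly}.

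Several ingredients come from earlier work. For Poisson CGL extensions, log-canonical sequences of prime elements were constructed by Goodearl and Yakimov \cite{GY}; see also \cite{LLM}. Liu and Voloshyn \cite{LV} trivialize the aperiodic Belavin--Drinfeld brackets birationally. These results concern polynomial brackets that are given in advance. Our exchange matrix is given by the formula of \cite[\S4.6]{LM}, and the link between exchange relations and log-canonical brackets goes back to \cite{GSV}. The factorization used in \S\ref{s:charts} is due to Kontsevich and Soibelman \cite{KS}, and our argument there is modeled on scattering diagrams and theta functions \cite{GHKK}. Normal forms along strata of codimension two are central in \cite{MPS1}, and checking regularity in codimension one by one-step mutations is in the spirit of \cite{BFZ}.

\subsection{Notation}\label{ss:nota}
Let $n\ge2$ and $\NN=\ZZ_{\ge0}$. Let $x_1,\dots,x_n$ be the coordinates on $\mX$, let $e_1,\dots,e_n$ be the standard basis of $\ZZ^n$, and set $\partial_j=x_j\,\partial/\partial x_j$. Vectors are compared entrywise. For $w\in\CC^n$ write $\beta w=\sum_jw_j\beta_j$, where $\beta_j$ is the $\TT$-weight of $x_j$. The structure
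\[
\pi_0=\sum_{j<k}\lambda_{jk}\,\partial_j\wedge\partial_k,\qquad \lambda=(\lambda_{jk})\ \text{skew-symmetric},
\]
is \emph{$\TT$-log-symplectic} if $\ker\lambda\cap\ker\beta=0$. The set $\cS(\pi_0)$ consists of the $\theta\in(\ZZ_{\ge-1})^n$ that have exactly two entries $-1$, say at $j<k$, and satisfy $\beta\theta=0$ and $\lambda\theta\in\CC(e_j-e_k)$. For such $\theta$ set $V_\theta=x^\theta\partial_j\wedge\partial_k$.

Fix a linearly independent $\cS\subset\cS(\pi_0)$ and parameters $c=(c_\theta)_{\theta\in\cS}$. For $t\in\NN^\cS$ set
\[
|t|=\sum_\theta t_\theta,\qquad \Theta t=\sum_\theta t_\theta\,\theta,\qquad z_\theta=c_\theta x^\theta,\qquad z^t=c^tx^{\Theta t}.
\]
A formal Poisson structure $\pi_0+\sum_\theta c_\theta V_\theta+\cdots$, with coefficients in $\CC[x][\![c]\!]$, is \emph{$\cS$-admissible} if its terms of degree $m$ in $c$ have $(\CC^\times)^n$-weights $\Theta t$ with $|t|=m$. We use the following result.

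\medskip\noindent{\bf Theorem} (\cite[Theorem A]{LM}). {\it $\cS$-admissible formal Poisson deformations of $\pi_0$ exist. Any two are gauge equivalent, that is, related by a $\CC[\![c]\!]$-algebra automorphism of $\CC[x][\![c]\!]$ that is the identity modulo $(c)$.}
\medskip

We call such a structure a \emph{homogeneous deformation} if the coefficient of each $c^t$ has weight exactly $\Theta t$. Homogeneous deformations exist. Indeed, set $c_\theta=1$ in each term of an admissible one, split the result into weight components, and multiply the component of weight $\Theta t$ by $c^t$. The Jacobi identity is preserved because $\Theta$ is injective.

Grade $A=\CC[x,c]$ by $\deg x_j=e_j$ and $\deg c_\theta=-\theta$. This defines an action of $(\CC^\times)^n$ on $\mX\times\CC^\cS$, under which $\TT$ fixes $c$. The ring of invariants is the finitely generated algebra
\[
R=A_0={\rm Span}_\CC\{z^t:\ \Theta t\ge0\}.
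\]
Let $\m\subset R$ be the maximal ideal spanned by the $z^t\in R$ with $t\ne0$. Property (W0) says exactly that $R=\CC$.

\subsection{Algebraic Poisson deformations without Property (W0)}

\noindent{\bf Theorem A} (proved in \S\ref{ss:artin}). {\it Let $\pi_0$ be any $\TT$-log-symplectic log-canonical Poisson structure on $\mX=\CC^n$, and let $\cS\subset\cS(\pi_0)$ be any linearly independent subset. There exist an \'etale $R$-algebra $R'$ with $R'/\m R'=\CC$, and a $(\CC^\times)^n$-invariant algebraic Poisson structure $\pi$ on $\mY={\rm Spec}(A\otimes_RR')$, with the following properties.

1) The equivariant \'etale map $\mY\to\mX\times\CC^\cS$ is an isomorphism over $\mX\times\{0\}$ and over $\{0\}\times\CC^\cS$. Each fiber $\mY_c$ is a smooth affine Poisson subvariety on which $\TT$ acts by Poisson automorphisms, and $(\mY_0,\pi)=(\mX,\pi_0)$.

2) The expansion of $\pi$ in powers of $c$ is a homogeneous deformation of $\pi_0$. Hence every $\cS$-admissible formal Poisson deformation of $\pi_0$ is gauge equivalent to it.

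3) This expansion converges absolutely on a neighborhood of $(\mX\times\{0\})\cup(\{0\}\times\CC^\cS)$.}
\medskip

Under Property (W0) one has $R=R'=\CC$ and $\mY=\mX\times\CC^\cS$. Theorem A then reduces to the existence statement in \cite[Theorem B]{LM}.

\subsection{Polynomial Poisson deformations}
Let $\pi_1=\sum_{\theta\in\cS}c_\theta V_\theta$, now with $c_\theta\in\CC$. A \emph{polynomial $\cS$-admissible deformation along $\pi_1$} is a polynomial Poisson structure $\pi_0+\pi_1+\pi'$ on $\mX$ such that all weights of $\pi'$ have the form $\Theta t$ with $|t|\ge2$. These are the algebraic deformations of \cite{LM}.

\medskip\noindent{\bf Theorem B} (Propositions \ref{pr:no} and \ref{pr:yes}). {\it
1) There are a $\TT$-log-symplectic $\pi_0$ on $\CC^5$ and a linearly independent $\cS\subset\cS(\pi_0)$ such that, whenever all $c_\theta\ne0$, no polynomial $\cS$-admissible deformation along $\pi_1$ exists.

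2) There are a log-symplectic $\pi_0$ on $\CC^4$ and a linearly independent $\cS\subset\cS(\pi_0)$ without Property (W0) such that a polynomial $\cS$-admissible deformation exists along every $\pi_1$.}
\medskip

Thus one cannot take $R'=R$ in Theorem A in general. We do not determine whether a localization of $R$ always suffices, nor exactly which $\cS$ admit polynomial deformations. As in \cite{LM}, linearly dependent $\cS$ are not treated.

\section{Charts on formal Poisson deformations}\label{s:charts}

\subsection{Chains}
Join $j,k\in\{1,\dots,n\}$ by an edge if $\theta_j=\theta_k=-1$ for some $\theta\in\cS$. By \cite[Lemmas 2.2.10 and 2.2.12]{LM}, this graph is a disjoint union of paths. We call them \emph{chains}, and we count isolated vertices as chains. Renumber the coordinates so that the edges are $\{k,k+1\}$ for $k$ in a subset $I$. Write $\theta^{(k)},c_k,z_k$ for the corresponding $\theta,c_\theta,z_\theta$, and let $V_k=x^{\theta^{(k)}}\partial_k\wedge\partial_{k+1}$. A change of sign of $V_\theta$ under renumbering is absorbed into $c_\theta$. For $t\in\NN^I$ we have
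\begin{equation}\label{eq:lam}
\lambda\Theta t=\sum_{k\in I}a_kt_k(e_k-e_{k+1}),\qquad a_k\in\CC^\times .
\end{equation}
Within a chain the ratios of the $a_k$ are positive \cite[Lemma 2.2.9]{LM}, and reversing the chain changes their signs. We may therefore assume that $d_k:={\rm Re}(\zeta a_k)>0$ for all $k\in I$ and some fixed $\zeta\in\CC$. For $p\in\RR^n$ set
\begin{equation}\label{eq:pair}
\la p,t\ra={\rm Re}(\zeta\,p\cdot\lambda\Theta t)=\sum_{k\in I}d_kt_k(p_k-p_{k+1}),\qquad\text{so that}\quad\la\Theta t,t\ra=0.
\end{equation}
We say that $j$ is \emph{$p$-minimal} if $p_j\le p_i$ for all $i$ in the chain of $j$.

\subsection{Charts}
For $J\subset\{1,\dots,n\}$ let $U_J=\{x_i\ne0\text{ for all }i\notin J\}\subset\mX$ and $\cO_J=\CC[U_J][\![c]\!]$. Write
\[
\cL=\cO_\emptyset,\qquad \cO_j=\cO_{\{j\}},\qquad \cO=\bigcap_j\cO_j=\CC[x][\![c]\!].
\]
Elements of $x^u\CC[\![z]\!]\subset\cL$ are called homogeneous of degree $u$. Let $\g$ be the maximal ideal of $\CC[\![z]\!]$. A $\CC[\![c]\!]$-algebra automorphism $\varphi$ of $\cL$ is \emph{homogeneous} if $\varphi(x_i)\in x_i(1+\g)$ for all $i$.

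The space $\g$ is a Lie algebra under $\{\,,\}_{\pi_0}$. For $H\in\g$ let $e^H=\exp\{H,-\}_{\pi_0}$. By \eqref{eq:lam}, $e^H$ determines $H$. These automorphisms form a group $\cG$. Each subset of $\NN^I\setminus\{0\}$ that is closed under addition gives a subalgebra of $\g$, spanned topologically by the corresponding $z^t$, and a subgroup of $\cG$. We use the subgroups
\[
\cG_j:\ (\Theta t)_j\ge0,\qquad \cG^p_{>0}:\ \la p,t\ra>0,\qquad\cG^p_0:\ \la p,t\ra=0,\qquad\cG^p_{\le0}:\ \la p,t\ra\le0,
\]
and name the subalgebras in the same way. By induction on $|t|$, each element of $\cG$ is uniquely a product $e^Hb$ with $H\in\g^p_{>0}$ and $b\in\cG^p_{\le0}$. For an element of $\cG_j$, both factors lie in $\cG_j$.

Fix a homogeneous deformation $\pi$.

\begin{definition}
A \emph{chart} is a homogeneous Poisson isomorphism $\varphi:(\cL,\pi)\to(\cL,\pi_0)$. It is \emph{regular at $j$} if $\varphi(\cO_j)=\cO_j$.
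\end{definition}

\begin{lemma}\label{lm:charts}
1) The charts form one orbit of $\cG$. For each $j$, the charts regular at $j$ exist and form one orbit of $\cG_j$.

2) If $j\ne k$ are both $p$-minimal, there are charts $\varphi_j$ and $\varphi_k$, regular at $j$ and $k$ respectively, with $\varphi_k\varphi_j^{-1}\in\cG^p_0$.
\end{lemma}

\begin{proof}
Let $|J|\le2$ and $w=\Theta t$ with $t\ne0$. Consider the complex of polyvector fields of weight $w$ on $U_J$. It is zero if $w_j\le-2$ for some $j\in J$. Otherwise, with $N=\{j\in J:w_j=-1\}$, it is spanned by the $x^w\partial_{i_1}\wedge\dots\wedge\partial_{i_r}$ with $N\subset\{i_1,\dots,i_r\}$. The differential $[\pi_0,-]$ is the wedge product with $\sum_i(\lambda w)_i\partial_i$ \cite[Lemma 2.1.3]{LM}. So the complex is exact unless $\lambda w$ is supported on $N$.

By \eqref{eq:lam}, $\lambda w$ is non-zero and its entries sum to zero over each chain. Hence exactness fails only if $J=\{j,k\}$ lies in one chain, $w_j=w_k=-1$, and $\lambda w\in\CC(e_j-e_k)$. Since $\lambda\Theta$ is injective, this happens for at most one exponent $t=\tau$. The second cohomology is then spanned by $x^w\partial_j\wedge\partial_k$.

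Now remove the terms of $\pi$ in order of increasing $|t|$, using automorphisms $\exp(c^tv)$ with $v$ a vector field of weight $\Theta t$ on $U_J$. At each step the term to be removed is a cocycle. We obtain a homogeneous automorphism, preserving $\cO_j$ for $j\in J$, that takes $\pi$ to $\pi_0$ if $\tau$ does not exist. If $\tau$ exists, it takes $\pi$ to the Poisson structure
\[
\pi'=\pi_0+\gamma z^\tau\partial_j\wedge\partial_k\qquad\text{for some }\gamma\in\CC.
\]

The case $J=\{j\}$ gives a chart regular at $j$. The logarithm of the ratio of two charts is $\sum c^tv_t$, where $v_t$ is a $\pi_0$-Poisson vector field of weight $\Theta t$. If both charts are regular at $j$, then $v_t$ is regular on $U_{\{j\}}$. Exactness for $J=\emptyset$ and for $J=\{j\}$ now proves 1).

For 2), take $J=\{j,k\}$. If $\tau$ does not exist, one chart is regular at both vertices. Otherwise, trivialize $\pi'$ on $U_{\{j\}}$ and on $U_{\{k\}}$ by the same procedure. Only multiples of $\tau$ occur, so the same holds for the ratio of the two resulting charts. Finally, $\la p,\tau\ra$ is a multiple of $p_j-p_k=0$.
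\end{proof}

\begin{example}\label{ex:one}
If $\cS=\{\theta^{(k)}\}$, then $\pi=\pi_0+c_kV_k$. We have $\{x_k,z_k\}_\pi=(a_k-z_k)x_kz_k$, and $\{x_i,z_k\}_\pi=0$ for $i\ne k,k+1$. It follows that
\begin{equation}\label{eq:one}
\varphi^{-1}(x_{k+1})=x_{k+1}(1-z_k/a_k),\qquad\varphi^{-1}(x_i)=x_i\quad(i\ne k+1)
\end{equation}
defines a chart; compare \cite[\S3.5]{LM}. It is regular at $k+1$. It is the only such chart, since $\cG_{k+1}$ is trivial here.\hfill$\diamond$
\end{example}

\subsection{A distinguished chart}

\begin{proposition}\label{pr:good}
There is a chart $\varphi$ with the following property. For every $p\in\RR^n$ and every $p$-minimal $j$, there is $b\in\cG^p_{\le0}$ such that $b\varphi$ is regular at $j$.
\end{proposition}

\begin{proof}
Choose a chart $\varphi_j$ regular at $j$ for each $j$. For a chart $\varphi$, write
\[
\varphi_j\varphi^{-1}=e^{H(j,p)}b,\qquad H(j,p)\in\g^p_{>0},\quad b\in\cG^p_{\le0}.
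\]
If $H(j,p)\in\g_j$, then $b\varphi$ is regular at $j$. So it suffices to arrange, for each $t\ne0$, that
\begin{quote}
$(*_t)$\quad $z^t$ does not occur in $H(j,p)$ whenever $j$ is $p$-minimal and $(\Theta t)_j<0$.
\end{quote}

List the exponents in order of non-decreasing $|t|$, and suppose that $(*_s)$ holds for all $s$ listed before $t$. Let $w=\Theta t$, and work modulo the monomials $c^s$ with $s\not\le t$. Then $z^t$ is central in $\g$ and is fixed by all homogeneous automorphisms.

Call $(j,p)$ \emph{critical} if $j$ is $p$-minimal, $w_j<0$, and $\la p,t\ra>0$. Only critical pairs can violate $(*_t)$. For such a pair, the induction hypothesis gives $H(j,p)\in\g_j+\kappa z^t$ for a unique $\kappa=\kappa(j,p)\in\CC$. This condition is equivalent to
\begin{equation}\label{eq:kappa}
\varphi_j\varphi^{-1}\in\cG_j\,e^{\kappa z^t}\,\cG^p_{\le0},
\end{equation}
as one sees by factoring the element of $\cG_j$ inside $\cG_j$. In particular, it does not depend on the choice of $\varphi_j$. We show in three steps that $\kappa$ is the same for all critical pairs.

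\emph{Step 1: $\kappa(j,p)$ does not depend on $j$.} Let $(j,p)$ and $(k,p)$ be critical. By Lemma \ref{lm:charts} we may assume that $\mu=\varphi_k\varphi_j^{-1}\in\cG^p_0$. Since $\mu$ preserves $\g^p_{>0}$, we get $H(k,p)=\mu(H(j,p))$. Thus
\[
f:=\varphi_j^{-1}(H(j,p))=\varphi_k^{-1}(H(k,p)).
\]
As $\varphi_j$ is regular at $j$, we have $f-\kappa(j,p)z^t\in\cO_j$. Since $w_j<0$, the coefficient of $z^t$ in $f$ is $\kappa(j,p)$. By the same argument it is $\kappa(k,p)$. So $\kappa$ is a function on the set $\Omega$ of all $p$ that belong to a critical pair.

\emph{Step 2: $\kappa$ is locally constant on $\Omega$.} Let $p'\in\Omega$ be close to $p\in\Omega$, and let $(j,p')$ be critical. Then $j$ is also $p$-minimal, so $(j,p)$ is critical. Only finitely many exponents are involved, so $\cG^{p'}_{\le0}\subset\cG^p_{\le0}$. Hence \eqref{eq:kappa} for $p'$ implies \eqref{eq:kappa} for $p$, with the same $\kappa$.

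\emph{Step 3: $\Omega$ is path connected or empty.} Let $(j,p)$ be critical and $r>0$. Then $\la p+rw,t\ra=\la p,t\ra>0$ by \eqref{eq:pair}. If $i$ is $(p+rw)$-minimal in the chain of $j$, then
\[
r(w_i-w_j)\le p_j-p_i\le0,
\]
so $w_i<0$. Hence the ray $p+\RR_{\ge0}w$ lies in $\Omega$. Now let $p,p'\in\Omega$ and let $r$ be large. For $q$ on the segment from $p+rw$ to $p'+rw$, we have $\la q,t\ra>0$, and every $q$-minimal vertex is $w$-minimal. In the chain of $j$, such a vertex has a negative $w$-entry. So this segment lies in $\Omega$ too.

Thus $\kappa$ is a constant, which we take to be $0$ if $\Omega$ is empty. Replacing $\varphi$ by $e^{\kappa z^t}\varphi$ achieves $(*_t)$ and does not affect the earlier conditions. These replacements converge $(c)$-adically to the required chart.
\end{proof}

\section{Seeds and algebraization}\label{s:seeds}

\subsection{Seeds}
Write $k\prec l$ if $k<l$ and both lie in the same chain. The vectors $g^{(l)}=e_l+\sum_{k\prec l}e_k$ form a basis of $\ZZ^n$. For $k\in I$ they satisfy
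\begin{equation}\label{eq:dual}
g^{(l)}\cdot(e_k-e_{k+1})=\delta_{lk}.
\end{equation}
Write $\theta^{(k)}=\sum_lm_{lk}\,g^{(l)}$. Then $m_{lk}=\theta^{(k)}_l-\theta^{(k)}_{l+1}$ for $l\in I$, and $m_{lk}=\theta^{(k)}_l$ for $l\notin I$. In particular, $m_{kk}=0$ and $m_{k+1,k}<0$.

Let $\cB=\CC[\![x,c]\!]$, a unique factorization domain. It has the same homogeneous elements as $\cO$. For a tuple $y=(y_1,\dots,y_n)$ of non-zero elements of $\cB$ and $k\in I$, set
\[
M_k^\pm=\prod_ly_l^{\max(\pm m_{lk},0)},\qquad \hat y_k=c_k\frac{M_k^+}{M_k^-},\qquad P_k=M_k^-+\frac{c_k}{a_k}M_k^+,\qquad \Delta=\det\Big(\frac{\partial y_l}{\partial x_i}\Big).
\]

\begin{definition}
The tuple $y$ is a \emph{seed} if it satisfies:

(S1) each $y_l$ is homogeneous of degree $g^{(l)}$, and $y_l\equiv x^{g^{(l)}}\big(1-\sum_{k\prec l}z_k/a_k\big)$ modulo $(c)^2$;

(S2) for each $k\in I$ there is $y_k'\in\cB$ with $y_ky_k'=P_k$.
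\end{definition}

\begin{lemma}\label{lm:prime}
If $y$ satisfies (S1), then the $y_l$ and the $c_k$ are pairwise non-associate primes of $\cB$. Moreover, $y_l$ does not divide $\partial y_l/\partial x_l$, and $\Delta\equiv\prod_{k\in I}y_k$ modulo $(c)$.
\end{lemma}

\begin{proof}
Suppose that $y_l=ff'$ with non-units $f,f'$. Modulo $(c)$ and up to units, $f$ and $f'$ are complementary non-constant factors of the monomial $x^{g^{(l)}}$. So for some $k\prec l$, one of them is divisible by $x_k$ modulo $(c)$, and the other by $x_{k+1}$. The coefficient of $c_k$ in $ff'$ then lies in $(x_k,x_{k+1})$. But by (S1) it equals $-x^{g^{(l)}+\theta^{(k)}}/a_k$, which involves neither variable. So $y_l$ is prime. The other claims follow by reduction modulo $(c)$.
\end{proof}

Assume (S1). Since $\Delta\ne0$, there are unique linear combinations $\partial/\partial y_l$ of the $\partial/\partial x_i$, over ${\rm Frac}\,\cB$, that are dual to $y_1,\dots,y_n$. They commute, so
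\begin{equation}\label{eq:piy}
\{y_l,y_{l'}\}=\big(g^{(l)}\cdot\lambda g^{(l')}\big)\,y_ly_{l'}
\end{equation}
defines a Poisson bracket $\pi(y)$ on ${\rm Frac}\,\cB$ for which the $c_k$ are Casimirs.

\subsection{From seeds to Poisson structures}

\begin{proposition}\label{pr:back}
If $y$ is a seed, then $\pi(y)$ is a homogeneous deformation of $\pi_0$.
\end{proposition}

\begin{proof}
Let $k\in I$, and let $\Delta_k\in\cB$ be the Jacobian of the tuple obtained from $y$ by replacing $y_{k+1}$ with $y_k'=P_k/y_k$. By the chain rule,
\[
y_k\Delta_k=|m_{k+1,k}|\,(M_k^-/y_{k+1})\,\Delta .
\]
By Lemma \ref{lm:prime}, $y_k$ divides $\Delta$. The same lemma then shows that $\Delta$ is a unit times $\prod_{k\in I}y_k$. Consequently, $y_k$ does not divide $\Delta_k$.

We check that the brackets $\{x_i,x_j\}$ are regular at every height one prime $\p$ of $\cB$. If $\p$ is not one of the $(y_k)$ with $k\in I$, then $\Delta$ is invertible at $\p$, and this follows from \eqref{eq:piy}.

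If $\p=(y_k)$, then $\Delta_k$ is invertible at $\p$, so it suffices to show that $\{y_l,y_k'\}\in\cB$ for all $l$. By \eqref{eq:lam} and \eqref{eq:dual}, $\{y_l,\hat y_k\}=0$ for $l\ne k$. Since $y_k'=M_k^-(1+\hat y_k/a_k)/y_k$, we get
\[
\{y_l,y_k'\}\in\CC\,y_ly_k'\quad(l\ne k),\qquad\{y_k,y_k'\}=\{y_k,P_k\}/y_k\in\CC M_k^-+\CC c_kM_k^+ .
\]

As $\cB$ is normal, $\{x_i,x_j\}\in\cB$. This element is homogeneous of degree $e_i+e_j$, so the coefficient of $c^t$ in $\pi(y)$ is polynomial of weight $\Theta t$. Finally, $x^{g^{(l)}}\mapsto y_l$ defines a homogeneous automorphism of $\cL$ that takes $\pi_0$ to $\pi(y)$. By (S1), its first-order term in $c_k$ is that of \eqref{eq:one}. Hence $\pi(y)\equiv\pi_0+\sum_kc_kV_k$ modulo $(c)^2$.
\end{proof}

\subsection{From Poisson structures to seeds}

\begin{proposition}\label{pr:forth}
Every homogeneous deformation $\pi$ of $\pi_0$ equals $\pi(y)$ for some seed $y$.
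\end{proposition}

\begin{proof}
Let $\varphi$ be as in Proposition \ref{pr:good}, and set $y_l=\varphi^{-1}(x^{g^{(l)}})\in\cL$. These functions satisfy \eqref{eq:piy} with respect to $\pi$. We show that they form a seed.

\emph{Step 1: $y_l\in\cO$.} Let $g=g^{(l)}$ and write $y_l=x^g\sum_s\eta_sz^s$. Suppose that $t$ is minimal such that $\eta_t\ne0$ and $p=g+\Theta t$ has a negative entry. Then $t\neq0$. Choose a $p$-minimal $j$ with $p_j<0$, and $b\in\cG^p_{\le0}$ such that $b\varphi$ is regular at $j$.

Work modulo the $c^s$ with $s\not\le t$. Then $y_l-\eta_tx^gz^t\in\cO_j$. Applying $b\varphi$, we see that $\eta_t$ is the coefficient of $x^gz^t$ in $b\varphi(y_l)=b(x^g)$.

By \eqref{eq:pair} and \eqref{eq:dual}, $\la p,t\ra=\la g,t\ra$. This number is positive if $l\in I$ and $t_l>0$. In that case $x^gz^t$ does not occur in $b(x^g)$, because $b\in\cG^p_{\le0}$. In the remaining case, $x^g$ Poisson commutes with $z^s$ for all $s\le t$, so $b(x^g)=x^g$. Either way $\eta_t=0$, a contradiction.

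\emph{Step 2: (S1) holds.} Fix $k\in I$ and apply Proposition \ref{pr:good} with $p=-e_{k+1}$ and $j=k+1$. Modulo the $c_l$ with $l\ne k$, the group $\cG^p_{\le0}$ is trivial, so $\varphi$ becomes regular at $k+1$. Thus $\varphi$ reduces to the chart \eqref{eq:one}. This gives (S1), and so $\pi=\pi(y)$.

\emph{Step 3: $y_k$ divides $\Delta$ for $k\in I$.} Let $w=\Theta t$. With respect to $\nu=dx_1\wedge\dots\wedge dx_n$, the Hamiltonian vector field of $z^t$ has divergence $\pm z^t\,(w+\sum_ie_i)\cdot\lambda w$. This vanishes by skew-symmetry and \eqref{eq:lam}. So $\cG$ preserves $\nu$, and the function $\rho$ defined by $\varphi^{-1}(\nu)=\rho\,\nu$ is the same for all charts. Using a chart regular at $j$ for each $j$, we get $\rho\in\cO$. The Jacobian of the monomials $x^{g^{(l)}}$ is $\prod_{k\in I}x^{g^{(k)}}$. Hence $\Delta=\rho\prod_{k\in I}y_k$.

Now fix $k\in I$ and let $\p=(y_k)\subset\cB$. By Lemma \ref{lm:prime}, $\hat y_k$ is a unit of $\cB_\p$. Let $d_x$ denote the differential in the variables $x$ only.

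\emph{Step 4: $d_x\hat y_k\wedge d_xy_k\equiv0$ modulo $\p$.} For $\xi\in\CC^n$ let $D_\xi=\sum_l(\xi\cdot g^{(l)})\,y_l\,\partial/\partial y_l$. Two kinds of $D_\xi$ are regular at $\p$. If $\xi=\lambda g^{(l)}$ with $l\ne k$, then $D_\xi=-y_l^{-1}\{y_l,-\}_\pi$. If $\xi=(\beta_i(h))_i$ with $h$ in the Lie algebra of $\TT$, then $D_\xi=\sum_i\xi_i\partial_i$.

A vector $r$ is orthogonal to all these $\xi$ exactly when $\beta r=0$ and $\lambda r\in\CC(e_k-e_{k+1})$. Since $\pi_0$ is $\TT$-log-symplectic, this means $r\in\CC\theta^{(k)}$. So $D_\xi$ is regular at $\p$ for every $\xi\perp\theta^{(k)}$.

Let $\xi^1,\dots,\xi^{n-1}$ be a basis of this hyperplane. Up to a non-zero constant, $D_{\xi^1}\wedge\dots\wedge D_{\xi^{n-1}}$ is the contraction of
\[
\frac{y_1\cdots y_n}{\Delta}\ \frac{\partial}{\partial x_1}\wedge\dots\wedge\frac{\partial}{\partial x_n}
\]
with $d_x\hat y_k/\hat y_k$. Its further contraction with $d_xy_k$ vanishes modulo $\p$, because $D_\xi y_k\in\CC y_k$. By Step 3, $y_1\cdots y_n/\Delta$ has order at most $0$ at $\p$. The claim follows.

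\emph{Step 5: (S2) holds.} Let $K={\rm Frac}(\cB/\p)$, and let $h\in K^\times$ be the image of $\hat y_k$. By Step 4 and Lemma \ref{lm:prime}, $d_x\hat y_k=\sigma\,d_xy_k$ over $K$ for some $\sigma\in K$. For every $\xi\in\CC^n$, the Euler derivation
\[
\sum_i\xi_i\partial_i-\sum_{l\in I}(\xi\cdot\theta^{(l)})\,c_l\frac{\partial}{\partial c_l}
\]
kills $\hat y_k$ and maps $y_k$ into $\p$. The $\theta^{(l)}$ are linearly independent and $c_l\notin\p$. Hence $\partial\hat y_k/\partial c_l=\sigma\,\partial y_k/\partial c_l$ in $K$ as well.

It follows that $h$ is killed by all continuous $\CC$-derivations $\cB/\p\to K$. By Noether normalization, $K$ is finite over the fraction field of a power series ring over $\CC$. The partial derivatives of that ring extend to such derivations. They therefore kill the coefficients of the minimal polynomial of $h$, and so $h\in\CC^\times$.

Thus $y_k$ divides $hM_k^--c_kM_k^+$. To find $h$, set $c_l=0$ for $l\ne k$. By Step 2, $y_k$ becomes $x^{g^{(k)}}$, no other $y_l$ is divisible by $x_k$, and $\hat y_k$ becomes $z_k/(1-z_k/a_k)$. Restricting to $x_k=0$, where $z_k$ has a pole, gives $h=-a_k$. So $y_k$ divides $P_k$.
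\end{proof}

\subsection{Algebraization}\label{ss:artin}
Let $R^h\subset\widehat R$ be the henselization and the completion of $R$ at $\m$, and let $A^h=A\otimes_RR^h$. Each graded piece $A_u$ is a finite $R$-module with a $\CC$-basis of monomials. The submodules $\m^NA_u$ are spanned by monomials and have finite codimension. So $A_u\otimes_R\widehat R$ is the space of homogeneous elements of degree $u$ in $\cB$. As $R^h\to\widehat R$ is faithfully flat, $A^h$ is a graded subring of $\cB$. It is a filtered colimit of \'etale $A$-algebras, hence stable under the $\partial/\partial x_i$.

We use Artin's theorem \cite[Theorem 1.10]{A} in the following form. If a finite system of polynomial equations over $R$ has a solution in $\widehat R$, then for every $N$ it has a solution in $R^h$ congruent to the given one modulo $\m^N$.

\begin{theorem}\label{thm:main}
For every homogeneous deformation $\pi$ and every $N\ge2$, there is a seed $\tilde y$ in $A^h$ such that $\pi(\tilde y)$ has coefficients in $A^h$ and $\pi(\tilde y)\equiv\pi$ modulo $(c)^N$.
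\end{theorem}

\begin{proof}
Write $\pi=\pi(y)$ as in Proposition \ref{pr:forth}. The $y_l$ and the $y_k'$ are homogeneous. Express them through generators of the appropriate modules $A_u$, with coefficients in $\widehat R$. Each relation $y_ky_k'=P_k$ is an identity in some $A_u\otimes_R\widehat R$. Choose a finite presentation of that $A_u$, and add unknowns for the coefficients of its relations. The identities then become a finite polynomial system over $R$.

Artin's theorem gives homogeneous $\tilde y_l,\tilde y_k'\in A^h$ that satisfy (S2) and agree with $y_l,y_k'$ modulo $\m^N\subset(c)^N$. As $N\ge2$, they also satisfy (S1). By Proposition \ref{pr:back}, $\pi(\tilde y)$ is a homogeneous deformation. The Jacobians are invertible in $\cL$, so \eqref{eq:piy} shows that it agrees with $\pi$ modulo $(c)^N$.

Let $\tilde\Delta\in A^h$ be the Jacobian of $\tilde y$, and let $f=\{x_i,x_j\}_{\pi(\tilde y)}\in A_{e_i+e_j}\otimes_R\widehat R$. By Cramer's rule, $\tilde\Delta^2f\in A^h$. Multiplication by $\tilde\Delta^2$ is an $R^h$-linear map between two graded pieces of $A^h$, and $\tilde\Delta^2f$ lies in its image after tensoring with $\widehat R$. By faithful flatness it lies in the image itself. Hence $f\in A^h$.
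\end{proof}

\begin{proof}[Proof of Theorem A]
Homogeneous deformations exist by \S\ref{ss:nota}, so Theorem \ref{thm:main} gives one with coefficients in $A^h$. The ring $R^h$ is the filtered colimit of the \'etale $R$-algebras $R'$ with $R'/\m R'=\CC$. For some such $R'$, the finitely many coefficients are defined in $A\otimes_RR'$ and satisfy the Jacobi identity there. The $\partial/\partial x_i$ lift to $\mY$, so we obtain an invariant Poisson structure on $\mY$ for which the $c_k$ are Casimirs.

The map $\mY\to\mX\times\CC^\cS$ is an isomorphism over the zero set of $\m$. This set contains $\{c=0\}$, and it contains $\{x=0\}$ because $\Theta$ is injective. This proves 1). Part 2) follows from the construction and the uniqueness in \cite[Theorem A]{LM}.

For 3), let $z^{t^1},\dots,z^{t^r}\in\m$ generate $R$. The ring $R^h$ is contained in the analytic local ring of ${\rm Spec}\,R$ at $\m$. So each coefficient of $\pi$ is a finite sum of monomials times convergent power series in the $z^{t^i}$. The expansion therefore converges absolutely where all $|z^{t^i}|$ are small.
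\end{proof}

\begin{remark}
The proof of regularity in Proposition \ref{pr:back} uses only that $\lambda\theta^{(k)}\in\CC(e_k-e_{k+1})$ for $k\in I$. So, for a suitable $R'$, the same functions $\tilde y_l$ define an algebraic Poisson structure on $\mY$ for every skew-symmetric matrix with this property. These structures depend linearly on the matrix.\hfill$\diamond$
\end{remark}

\section{Polynomial Poisson deformations}\label{s:poly}

\subsection{A first-order deformation with no polynomial extension}
Let $\xi=(3,1,-1,-3)$. Let $\TT=(\CC^\times)^2$ act on $\CC^5$ with weight $(1,\xi_i)$ on $x_i$ for $i\le4$, and trivially on $x_5$. Define $\pi_0$ by
\[
\{x_i,x_j\}=3x_ix_j\quad(i<j\le4),\qquad\{x_i,x_5\}=\xi_i\,x_ix_5\quad(i\le4).
\]
The vectors
\[
\theta=(-1,2,-1,0,0),\qquad\theta'=(1,-1,-1,1,1),\qquad\theta''=(0,-1,2,-1,0)
\]
form a basis of $\ker\beta$. Their images under $\lambda$ are $3(e_1-e_3)$, $2(e_3-e_2)$ and $3(e_2-e_4)$, which are independent. So $\pi_0$ is $\TT$-log-symplectic, and $\cS=\{\theta,\theta',\theta''\}$ is a linearly independent subset of $\cS(\pi_0)$. Note that $\theta+\theta'+\theta''=e_5$.

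\begin{proposition}\label{pr:no}
If $c_\theta c_{\theta'}c_{\theta''}\ne0$, then $\pi_0$ has no polynomial $\cS$-admissible deformation along $\pi_1=c_\theta V_\theta+c_{\theta'}V_{\theta'}+c_{\theta''}V_{\theta''}$.
\end{proposition}

\begin{proof}
Suppose that there is one. By $\TT$-invariance it has the form $\{x_i,x_5\}=N_ix_i$ and
\begin{align*}
\{x_1,x_2\}&=L_{12}x_1x_2,&\{x_1,x_3\}&=L_{13}x_1x_3+C_1x_2^2,&\{x_2,x_3\}&=L_{23}x_2x_3+C_2x_1x_4,\\
\{x_3,x_4\}&=L_{34}x_3x_4,&\{x_2,x_4\}&=L_{24}x_2x_4+C_3x_3^2,&\{x_1,x_4\}&=L_{14}x_1x_4+C_4x_2x_3,
\end{align*}
with $N_i,L_{ij},C_i\in\CC[x_5]$. Admissibility gives $L_{ij}(0)=3$ and $N_i=\xi_ix_5+O(x_5^2)$, and the assumption on $\pi_1$ gives $C_1C_2C_3\ne0$.

The coefficient of $x_ix_j$ in the Jacobi identity for $(x_i,x_j,x_5)$ gives $N_i'N_j=N_iN_j'$. Hence $N_i=\xi_iP$ with $P=x_5+O(x_5^2)$. Let $D=P\,d/dx_5$, so that $\{x_i,f\}=\xi_ix_iDf$ for $f\in\CC[x_5]$. The kernel of $D$ consists of the constants, and every $Df$ vanishes at $x_5=0$.

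Take the coefficients of $x_2^3$, $x_1^2x_4$, $x_1x_2x_3$ in the Jacobi identity for $(x_1,x_2,x_3)$, and those of $x_1x_3^2$, $x_2^2x_3$, $x_1x_2x_4$ in the one for $(x_1,x_2,x_4)$. They give the left and right columns below, respectively:
\begin{align*}
DC_1&=(L_{23}-L_{12})C_1,&3DC_3&=(L_{12}+L_{14}-2L_{13})C_3,\\
3DC_2&=(L_{12}+L_{13}-L_{14})C_2,&DC_4&=(L_{24}-L_{23}-L_{12})C_4+2C_1C_3,\\
C_2C_4&=D(L_{12}+L_{13}-3L_{23}),&C_2C_4&=D(3L_{24}-L_{14}-3L_{12}).
\end{align*}
The last row and the values at $x_5=0$ show that $3L_{24}-L_{14}=4L_{12}+L_{13}-3L_{23}$. Set
\[
U=L_{23}-\tfrac13(L_{12}+L_{13}),\qquad G=C_1C_2C_3,\qquad K=C_2C_4 .
\]
The equations above imply
\[
DG=UG,\qquad 3DU=-K,\qquad DK=-2UK+2G .
\]

Let $W=DU+U^2$. Then $W(0)=1$ and $DW=-\frac23G\ne0$, so $W$ is a non-constant polynomial. Moreover, $D^2W=U\,DW$, and hence $D^3W=W\,DW$. Integrating twice and evaluating at $x_5=0$, we get
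\[
2D^2W=W^2-1,\qquad 3(DW)^2=(W-1)^2(W+2).
\]
Square the identity $U\,DW=D^2W$, substitute these expressions, and cancel $(W-1)^2$. The result is
\[
4U^2(W+2)=3(W+1)^2 .
\]
The polynomial $W$ takes the value $-2$ at some point, and there this identity reads $0=3$.
\end{proof}

\subsection{A polynomial deformation without Property (W0)}
Let $\TT$ be trivial, and define $\pi_0$ on $\CC^4$ by
\[
\lambda_{12}=\lambda_{34}=1,\qquad\lambda_{13}=\lambda_{24}=0,\qquad\lambda_{14}=2,\qquad\lambda_{23}=-1 .
\]
The Pfaffian of $\lambda$ is $-1$, so $\pi_0$ is log-symplectic. Let $\cS$ consist of $\theta^{(1)}=(-1,-1,2,1)$ and $\theta^{(3)}=(1,2,-1,-1)$. Then \eqref{eq:lam} holds with $a_1=a_3=1$. Property (W0) fails, since $\theta^{(1)}+\theta^{(3)}=(0,1,1,0)$.

\begin{proposition}\label{pr:yes}
For all $c_1,c_3\in\CC$, this $\pi_0$ has a polynomial $\cS$-admissible deformation along $c_1V_1+c_3V_3$.
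\end{proposition}

\begin{proof}
Here $P_1=y_2+c_1y_3y_4$ and $P_3=y_1y_4+c_3y_2^2$. Set
\[
y_1=x_1,\qquad y_3=x_3,\qquad y_4=x_3x_4-c_3x_1x_2^2,\qquad y_2=x_1x_2-c_1x_3y_4 .
\]
Then (S1) holds, $P_1=x_1x_2$, and $P_3$ vanishes at $x_3=0$. So $y$ is a seed, and $\pi(y)$ is a homogeneous deformation by Proposition \ref{pr:back}. Since $\Delta=x_1x_3$, Cramer's rule shows that $x_1^2x_3^2\{x_i,x_j\}$ is a polynomial in $x$ and $c$. As $\{x_i,x_j\}\in\cB$, it is itself a polynomial. Now specialize $c_1$ and $c_3$.
\end{proof}

\end{document}
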